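# Two-way crossing at stopping times: an exact second-order law and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peyre proved that fractional Brownian motion crosses its current level immediately after every stopping time, with a bound of iterated logarithm type. We determine the exact second-order term in this bound and construct a stopping time that attains it. We then extend two-way crossing to Brownian moving averages without self-similarity and locate the threshold at which it fails. The critical constant is given by the first zero of the Airy function.

## 1. Introduction

Let $(\mathcal F_t)_{t\in\mathbb R}$ satisfy the usual conditions. Let $W$ be a two-sided Brownian motion whose increments before $t$ are $\mathcal F_t$-measurable and whose increments after $t$ are independent of $\mathcal F_t$. All stopping times are almost surely finite. For a kernel $g$ vanishing on $(-\infty,0]$, put
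$$X_t=\int_{\mathbb R}\big(g(t-s)-g(-s)\big)\,dW_s,\qquad \sigma(v)^2=\int_0^v g^2,\qquad \ell(v)=\sqrt{2\log\log(1/v)}.$$
Standard fractional Brownian motion (fBm) $Z$ is the case $g(x)=c_Hx^{H-1/2}$, where $c_H$ is chosen so that $\operatorname{Var}Z_1=1$. Then $\sigma(v)=\sigma_Hv^H$ with $\sigma_H=c_H/\sqrt{2H}$.

### Previous results

A continuous process has the *two-way crossing* property if, after every stopping time, the first times at which it goes above and below its current value coincide almost surely. Bender [1] showed that this is equivalent to the absence of simple arbitrage with nonnegative wealth. He verified it for nondegenerate continuous local martingales perturbed by $1/2$-Hölder processes.

Peyre [9] proved that a stopping time is almost surely not a right local minimum of fBm. The published version [10] adds a bound of iterated logarithm type. His argument gives, at every stopping time $\tau$,
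$$\liminf_{v\downarrow0}\frac{Z_{\tau+v}-Z_\tau}{\sigma_Hv^H\,\ell(v)}\le-1\quad\text{a.s.}\tag{1}$$
His theorem was used in [3] to construct shadow prices. To my knowledge, (1) is the best previous bound at stopping times, and no threshold for general kernels was known.

### New results

Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$, and put $b_*=\alpha/2$.

For $H\ne1/2$, consider the stationary Gaussian process $\xi(u)=\sigma_H^{-1}e^{Hu}\,\mathbb E[Z_{e^{-u}}\mid\mathcal F_0]$ and its persistence exponent
$$\theta(\kappa)=-\lim_{T\to\infty}\frac1T\log\mathbb P(\xi\ge\kappa\text{ on }[0,T]).$$

**Theorem 1.** *Let $H\in(0,1)\setminus\{1/2\}$. The equation $\theta(\kappa)=1$ has a unique solution $\kappa_H$, and the following hold.*

*(a) At every stopping time $\tau$,*
$$\liminf_{v\downarrow0}\left[\frac{Z_{\tau+v}-Z_\tau}{\sigma_Hv^H}+\ell(v)\right]\le\kappa_H\quad\text{a.s.}$$

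*(b) There is a stopping time at which equality holds almost surely.*

*(c) We have $m_H/2\le\kappa_H\le\sqrt2\,m_H$, where $m_H=\sqrt{2\pi/H}\;|H-\tfrac12|\,\Gamma(1-H)/\Gamma(\tfrac32-H)$.*

*(d) As $H\uparrow1$, $\ \kappa_H=(1-H)^{-1}-(b_*+o(1))(1-H)^{-1/3}$.*

Thus the possibly unbounded error $o(\ell(v))$ in (1) is replaced by the best possible constant.

Call $g$ *admissible* if it is $C^3$ on $(0,\infty)$, if $g',g''\in L^2(1,\infty)$, and if there are $a\in(0,1/2]$ and $C_0$ such that, for all small $x>0$,
$$g(x)>0,\qquad a\le h(x):=\frac12+\frac{xg'(x)}{g(x)}\le1,\qquad x^2|g''(x)|+x^3|g'''(x)|\le C_0\,g(x).\tag{2}$$
The function $h$ is the Hurst index at scale $x$. It equals $H$ for fBm, but in general it need not converge. With the convention $1/0=\infty$, set
$$\Lambda(x)=\frac{(1-h(x))^{-1}-\ell(x)}{\ell(x)^{1/3}}.$$

**Theorem 2.** *Let $g$ be admissible.*

*(a) If $\limsup_{x\downarrow0}\Lambda(x)<b_*$, then $X$ has the two-way crossing property. More precisely, at every stopping time $\tau$,*
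$$\liminf_{v\downarrow0}\frac{X_{\tau+v}-X_\tau}{\sigma(v)}=-\infty,\qquad\limsup_{v\downarrow0}\frac{X_{\tau+v}-X_\tau}{\sigma(v)}=+\infty\quad\text{a.s.}$$

*(b) If $\liminf_{x\downarrow0}\Lambda(x)>b_*$, then two-way crossing fails. More precisely, there is a stopping time $\tau$ with $(X_{\tau+v}-X_\tau)/\sigma(v)\to+\infty$ a.s. as $v\downarrow0$.*

Part (a) covers every admissible kernel with $\limsup_{x\downarrow0}h(x)<1$, and in particular every fBm.

For an example at the boundary, let $c>0$ and let
$$g(x)=\sqrt x\,\exp\big(c\log(1/x)/\ell(x)\big)\quad\text{near }0.$$
Here $1-h=c(\ell^{-1}-\ell^{-3})$, so **two-way crossing holds if and only if $c\ge1$**. Since $\sigma(v)/v\to\infty$, the paths are almost everywhere non-differentiable for every $c>0$. For $c<1$ the process nevertheless admits a simple arbitrage with nonnegative wealth, by [1, Proposition 3.3]. In case (a), by contrast, conditional full support [2] and [1, Corollary 4.1] exclude all simple arbitrage on finite horizons in the natural filtration of $X$.

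Theorem 2 does not treat kernels with $\liminf h=0$, or with $\liminf\Lambda\le b_*\le\limsup\Lambda$.

**Sources of ideas.** We follow Peyre in splitting an increment into prediction and fresh noise, and in controlling the prediction at all times at once. The principle that exceptional times appear when an exponent falls below $1$ comes from the theory of slow points [4, 5], recently developed for fBm in [6]. Airy corrections of the type found here are familiar from time-inhomogeneous branching processes [7, 8].

## 2. Decomposition of an increment

Rescaling time changes $\ell$ by $o(1)$, so we may assume that (2) holds on $(0,2]$. For $0<x\le x'\le2$ and $0<v\le2$ we then have
$$\Big(\frac{x'}x\Big)^{a-1/2}\le\frac{g(x')}{g(x)}\le\Big(\frac{x'}x\Big)^{1/2},\qquad |g'(x)|\le\frac{g(x)}{2x},\qquad\frac{vg(v)^2}2\le\sigma(v)^2\le\frac{vg(v)^2}{2a}.\tag{3}$$

We use the logarithmic coordinates $v=e^{-u}$ and $x=e^{-w}$. We write $\ell_u=\sqrt{2\log_+u}$, so that $\ell_u=\ell(v)$ for $u\ge1$.

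Integrals of deterministic functions against Brownian paths are defined by integration by parts. Identities between them therefore hold for all $t$ simultaneously. The improper integrals at $x=0$ converge by (3) and the Hölder continuity of $W$. Put
$$\hat W^t_x=W_t-W_{t-x},\qquad B^t_w=\int_{e^{-w}}^1x^{-1/2}\,d\hat W^t_x,\qquad\omega^t_j=\max_{j\le w\le j+1}|B^t_w-B^t_j|.$$
The field $B^t_w$ is jointly continuous. For fixed $t$ it is a standard Brownian motion in $w\ge0$. We omit the index $t$ when a functional is applied to a generic Brownian motion $B$. Define the normalised noise and prediction by
$$y_t(u)=\frac1{\sigma(v)}\int_t^{t+v}g(t+v-s)\,dW_s,\qquad d_t(u)=\int_0^\infty\frac{\sqrt x\,(g(x+v)-g(x))}{\sigma(v)}\,dB^t_w.$$
Then almost surely, for every $t$,
$$\frac{X_{t+v}-X_t}{\sigma(v)}=y_t(u)+d_t(u)+O\Big(\frac v{\sigma(v)}\Big)\quad\text{as }v\downarrow0.\tag{4}$$

To see this, use a smooth cutoff to write $g=g_0+g_1$, with $g_0=g$ on $(0,2]$ and $g_0=0$ on $[3,\infty)$. The moving average with kernel $g_1$ has $C^1$ paths, because $g_1',g_1''\in L^2$. The increment of the moving average with kernel $g_0$ is
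$$\sigma(v)\big(y_t(u)+d_t(u)\big)+\int_1^3\big(g_0(x+v)-g_0(x)\big)\,d\hat W^t_x,$$
and the last integral is $O(v)$.

The ratio $v/\sigma(v)$ is bounded by (3), and it tends to $0$ for fBm. At a stopping time $\tau$, the function $d_\tau$ is $\mathcal F_\tau$-measurable. By the strong Markov property, $y_\tau$ is independent of $\mathcal F_\tau$ and has the law of $y:=y_0$.

The prediction is close to a diffusion. Set
$$\varepsilon(w)=1-h(x),\qquad L(w)=\frac{g(x)}{\sqrt x},\qquad\rho(u)=\frac{\sqrt{v/2}\,g(v)}{\sigma(v)}\in[\sqrt a,1].$$
Then $0\le\varepsilon\le1$, the derivative $\varepsilon'$ is bounded in terms of $C_0$, and $L'=\varepsilon L$. The process
$$Q_t(u)=\frac1{\sqrt2\,L(u)}\int_0^u(1-2\varepsilon)L\,dB^t$$
solves
$$dQ=-\varepsilon Q\,du+\frac{1-2\varepsilon}{\sqrt2}\,dB,\qquad Q(0)=0.\tag{5}$$

**Lemma 3.** *There is $C=C(a,C_0)$ such that, for all $t$ and all $u\ge0$,*
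$$|d_t(u)-\rho(u)Q_t(u)|\le C\sum_{j\ge0}e^{-a|u-j|}\,\omega^t_j.$$

*Proof.* Since $\sqrt x\,g'(x)=\frac12(1-2\varepsilon)L$, the difference equals $\int_0^\infty r\,dB^t$, where
$$r(w)=\sqrt x\,\big(g(x+v)-g(x)-vg'(x)\mathbf 1_{x>v}\big)/\sigma(v).$$
For $x>v$, Taylor's formula, (2) and (3) give
$$|r|+|r'|\le C\sqrt x\,(v/x)^2g(x)/\sigma(v)\le Cv/x.$$
For $x<v$,
$$|r|+|r'|\le C\sqrt x\,(g(v)+g(x))/\sigma(v)\le C(x/v)^a.$$
Now integrate by parts on each $[j,j+1]$, splitting at $w=u$ if necessary. ∎

## 3. Three general lemmas

**Lemma 4 (the noise).**

*(i) Almost surely, $\limsup_{u\to\infty}(|y(u)|-\ell_u)\le0$.*

*(ii) Let $f$ be deterministic and continuous on $[0,\infty)$, and suppose that $\mathbb P(y(u)\le f(u)\text{ for all large }u)>0$. Then $f$ is bounded below. Moreover, for each $\delta>0$ and all large integers $N$, at most $N/\log N$ of the intervals $[j,j+1]\subset[0,N]$ contain a point where $f<\ell_N-\delta$.*

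*Proof.* Each $y(u)$ is standard normal. Let $Y(v)=\sigma(v)y(u)$. For $s\le v$, (3) gives
$$\mathbb E(Y(v+s)-Y(v))^2=\sigma(s)^2+\int_0^v(g(x+s)-g(x))^2dx\le C\sigma(v)^2(s/v)^{2a}.$$
For $v'\le v/2$, Cauchy–Schwarz gives $\mathbb E\,Y(v)Y(v')\le Cg(v)\sqrt{v'}\,\sigma(v')$. Hence
$$\mathbb E(y(u)-y(u'))^2\le C|u-u'|^{2a},\qquad\mathbb E\,y(u)y(u')\le Ce^{-|u-u'|/2}.$$

(i) Let $z\ge1$. By Dudley's bound, $[n,n+1]$ can be cut into $O(z^{1/a})$ intervals, on each of which $\mathbb E\sup y\le1/z$. The Borell–TIS inequality gives
$$\mathbb P\Big(\sup_{[n,n+1]}|y|>z\Big)\le Cz^{1/a}e^{-z^2/2}.$$
For $z=\ell_n+\delta$ with $\delta>0$, this is summable in $n$.

(ii) Choose $u_0$ with $p:=\mathbb P(y\le f\text{ on }[u_0,\infty))>0$. Then $\mathbb P(y(u)\le f(u))\ge p$ for $u\ge u_0$, so $f$ is bounded below.

Suppose the second assertion fails for infinitely many $N$. For such $N$ we can choose $M\ge cN/\log^2N$ points $u_i\in[\sqrt N,N]$, at mutual distances at least $4\log N$, with $f(u_i)<\ell_N-\delta$. For large $N$ the correlations of the $y(u_i)$ are at most $1/N$. Let $\zeta_0,\zeta_1,\dots$ be independent standard normal variables. Slepian's inequality gives
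$$p\le\mathbb P\Big(\sqrt{1-1/N}\max_{1\le i\le M}\zeta_i+\zeta_0/\sqrt N\le\ell_N-\delta\Big).$$
The right side tends to $0$, because $\max_{i\le M}\zeta_i-\ell_M\to0$ in probability and $\ell_M-\ell_N\to0$. This is a contradiction. ∎

By independence and symmetry, (ii) applies at a stopping time as follows. If $f$ is $\mathcal F_\tau$-measurable and, with positive probability, $-y_\tau\le f$ eventually, then the conclusions of (ii) hold for $f$ with positive probability.

**Lemma 5 (excluding exceptional times).** *Let $A_N\subset C[0,N]$, and let $A_N^+$ be its open $N^{-2}$-neighbourhood in the uniform norm. Suppose that $\sum_NN^6e^N\,\mathbb P(B|_{[0,N]}\in A_N^+)<\infty$. Then almost surely, for every $t$, we have $B^t|_{[0,N]}\notin A_N$ for all large $N$.*

*Proof.* Fix a compact time interval and a grid in it of mesh $e^{-N}N^{-6}$. By Borel–Cantelli, for large $N$ no grid point $s$ has $B^s|_{[0,N]}\in A_N^+$. If $s$ is the grid point nearest to $t$, integration by parts and Lévy's modulus of continuity give
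$$\max_{w\le N}|B^t_w-B^s_w|\le Ce^{N/2}\max_{x\le1}|\hat W^t_x-\hat W^s_x|=O(N^{-5/2}).\qquad∎$$

For a Brownian motion the $\omega_j$ are i.i.d. with exponential moments. Chernoff's bound and Lemma 5 therefore give a universal $K_0$ such that, almost surely, for every $t$,
$$\sum_{j<N}\omega^t_j\le K_0N\quad\text{for all large }N.\tag{6}$$

**Lemma 6 (constructing stopping times).** *Let $0=u_0<u_1<\cdots\to\infty$. Let $E_n\subset C[0,u_{n+1}-u_n]$ be closed sets of Wiener measure $p_n>0$, and put $P_n=p_0\cdots p_n$. If $\sum_ne^{-u_n}/P_n<\infty$, there is a stopping time $\tau$ such that, almost surely, $B^\tau_{u_n+\cdot}-B^\tau_{u_n}\in E_n$ for all $n$.*

*Proof.* Let $\mathcal T_N$ be the closed set of times $t$ at which the conditions with $n\le N$ hold. Then $\mathbb P(t\in\mathcal T_N)=P_N$.

Suppose $e^{-u_{n+1}}\le t-s<e^{-u_n}$. The conditions at $t$ with index greater than $n$ involve only increments of $W$ in $[s,t]$, so they are independent of $\mathcal F_s$. Hence
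$$\mathbb P(s,t\in\mathcal T_N)\le P_N^2/P_n.$$
For $n>N$ this bound is trivial. The Lebesgue measure of $\mathcal T_N\cap[0,1]$ thus has mean $P_N$ and second moment at most $2P_N^2\sum_ne^{-u_n}/P_n$. By Cauchy–Schwarz, $\mathbb P(\mathcal T_N\cap[0,1]\ne\emptyset)$ is bounded away from $0$.

By compactness, $\mathcal T=\bigcap_N\mathcal T_N$ meets $[0,1]$ with positive probability. The events $\{\mathcal T\cap[2i,2i+1]\ne\emptyset\}$ are independent and equally likely, so $\tau=\min(\mathcal T\cap[0,\infty))$ is almost surely finite. It is a stopping time because $\mathcal T$ is the zero set of the continuous adapted process
$$t\mapsto\sum_n2^{-n}\big(1\wedge\operatorname{dist}(B^t_{u_n+\cdot}-B^t_{u_n},E_n)\big).\qquad∎$$

## 4. Proof of Theorem 1(a)–(c)

In this section, if $H<1/2$, we replace $\hat W^t$ and $B^t$ by their negatives and leave $d_t$ unchanged. Lemmas 5 and 6 are unaffected. Then
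$$d_t(u)=\int_0^\infty k(u-w)\,dB^t_w,\qquad k(r)=\sqrt{2H}\,|H-\tfrac12|\,e^{r/2}\int_0^1(e^r+s)^{H-3/2}\,ds.$$
We have $k>0$ and $|k'|\le Ck$. Also $k(r)\asymp e^{-(1-H)r}$ for $r\ge0$, and $k(r)\asymp e^{(H\wedge1/2)r}$ for $r\le0$. A beta integral gives $\int_{\mathbb R}k=m_H$. Integration by parts gives
$$\Big|\int_j^{j+1}k(u-w)\,dB_w\Big|\le Ck(u-j)\,\omega_j.\tag{7}$$

With $B$ a two-sided Brownian motion, we may realise $\xi$ as $\xi(u)=\int_{\mathbb R}k(u-w)\,dB_w$. For integers $T\ge2$, put $G_T(u)=\int_0^Tk(u-w)\,dB_w$. Outside an event of probability $Ce^{-cT^2}$, we have $\omega_j\le T+|j|$ for all $j\in\mathbb Z$. So (7) gives
$$\mathbb P\Big(\sup_{[\sqrt T,\,T-\sqrt T]}|\xi-G_T|>CTe^{-c\sqrt T}\Big)\le Ce^{-cT^2}.\tag{8}$$
Both $G=\xi$ and $G=G_T$ have nonnegative covariances. For a deterministic barrier $f$, Slepian's inequality therefore gives
$$\mathbb P(G\ge f\text{ on }I\cup J)\ge\mathbb P(G\ge f\text{ on }I)\;\mathbb P(G\ge f\text{ on }J).\tag{9}$$

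**A local estimate.** Put $I_0=(-\infty,1]$, $I_{T-1}=[T-1,\infty)$, and $I_j=[j,j+1]$ for $0<j<T-1$. For each $\kappa>0$ there is $p>0$, independent of $j$ and $T$, such that
$$\mathbb P\big(G_T\ge\kappa\mathbf 1_{[0,T]}\text{ on }I_j\big)\ge p.\tag{10}$$
Indeed, for $u\in I_j$ and $0\le i<T$,
$$k(u-i)\le Ce^{-c|i-j|}k(u-j),\qquad\mathbf 1_{[0,T]}(u)\le Ck(u-j).$$
With probability at least $1/2$, the sum $\sum_{i\ne j}e^{-c|i-j|}\omega_i$ is at most a fixed constant. Independently, with positive probability, $B_w-B_j$ stays within $1$ of $A(w-j)$ on $[j,j+1]$. On these two events, (7) gives $G_T(u)\ge(cA-C)k(u-j)$ on $I_j$. Taking $A$ large proves (10). The same argument shows that $\mathbb P(\xi\ge\kappa\text{ on }[0,1])>0$.

**The exponent.** By (9) and subadditivity, $\theta(\kappa)$ exists and satisfies
$$0\le\theta(\kappa)\le-\log\mathbb P(\xi\ge\kappa\text{ on }[0,1])<\infty.$$
It is nondecreasing and tends to $0$ at $-\infty$. It is convex, by log-concavity of Gaussian measures. Since $\operatorname{Var}\int_0^T\xi\le m_H^2T$, we have $\theta(\kappa)\ge\kappa^2/(2m_H^2)$ for $\kappa\ge0$.

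It follows that there is a unique $\kappa_H$ with $\theta(\kappa_H)=1$. Moreover $\kappa_H\le\sqrt2\,m_H$, and $\theta(\kappa)-1$ has the sign of $\kappa-\kappa_H$.

**Proposition 7.** *Let $\kappa>\kappa_H$. Almost surely, for every $t$ and all large $N$, more than $N/\log N$ of the intervals $[j,j+1]\subset[0,N]$ contain a point where $d_t<\kappa$. In particular, almost surely $\liminf_{u\to\infty}d_t(u)\le\kappa_H$ for every $t$.*

*Proof.* Take $\kappa_H<\kappa''<\kappa'<\kappa$. Let $A_N$ be the set of paths for which $G_N\ge\kappa'$ on at least $N-2N/\log N$ of the intervals $[j,j+1]\subset[\sqrt N,N-\sqrt N]$.

By (6) and (7), $\int_N^\infty k(u-w)\,dB^t_w\to0$ uniformly in $u\le N-\sqrt N$. So if the conclusion fails at $t$ for a large $N$, then $B^t|_{[0,N]}\in A_N$.

Changing the path by $N^{-2}$ changes $G_N$ by $O(N^{-2})$. Thus, if $B\in A_N^+$ and the event in (8) does not occur, then $\xi\ge\kappa''$ on a union $J$ of all but at most $2N/\log N$ of the unit intervals in $[0,N]$. There are $e^{o(N)}$ choices of $J$. For each of them, (9) gives
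$$\mathbb P(\xi\ge\kappa''\text{ on }J)\le\frac{\mathbb P(\xi\ge\kappa''\text{ on }[0,N])}{\mathbb P(\xi\ge\kappa''\text{ on }[0,1])^{2N/\log N}}=e^{-\theta(\kappa'')N+o(N)}.$$
Since $\theta(\kappa'')>1$, Lemma 5 applies. ∎

**Proof of (a).** Suppose the lower limit exceeds some $\kappa>\kappa_H$ with positive probability. By (4), on this event $-y_\tau\le f$ eventually, where $f(u)=d_\tau(u)+\ell_u-\kappa$.

Apply Lemma 4(ii) with $\delta<\kappa-\kappa_H$. With positive probability, for all large $N$, we get $d_\tau\ge\kappa-\delta$ on all but at most $N/\log N$ unit intervals of $[0,N]$. This contradicts Proposition 7. ∎

**Proof of (c).** Only the lower bound remains. Davis [4] proved that, for Brownian motion,
$$\sup_t\ \liminf_{x\downarrow0}\frac{W_{t+x}-W_t}{\sqrt x}=1\quad\text{a.s.}$$
By time reversal and symmetry, for each $c<1$ there is almost surely a time $t$ at which $O_w:=e^{w/2}\hat W^t_{e^{-w}}\ge c$ for all large $w$. Since $dB^t=\frac12O\,dw-dO$,
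$$d_t(u)=k(u)O_0+\int_0^\infty(\tfrac12k-k')(u-w)\,O_w\,dw.$$
The kernel $\frac12k-k'$ is positive, because $e^{-r/2}k(r)$ is decreasing. Its integral is $m_H/2$. Hence $\liminf d_t\ge cm_H/2$, and Proposition 7 gives $\kappa_H\ge m_H/2$. ∎

**Proof of (b).** Let $0<\kappa<\kappa'<\kappa_H$, and consider the closed set of paths
$$E(T,\kappa)=\{G_T\ge\kappa\mathbf 1_{[0,T]}\text{ on }\mathbb R\}\subset C[0,T].$$
Cover $\mathbb R$ by $[\sqrt T,T-\sqrt T]$ and $O(\sqrt T)$ of the sets $I_j$. Then (8), (9) and (10) give
$$\mathbb P(E(T,\kappa))\ge e^{-\theta(\kappa')T-o(T)}\ge e^{1-T}\quad\text{for large }T.$$
We can therefore choose positive numbers $\kappa_n\to\kappa_H$ and integers $T_n$ with $\mathbb P(E(T_n,\kappa_n))\ge e^{1-T_n}$. By repeating each pair sufficiently many times, we may assume that $T_n\le T_0+n/2$.

Take $u_{n+1}-u_n=T_n$ and $E_n=E(T_n,\kappa_n)$. Then $e^{-u_n}/P_n\le e^{T_n-n}$ is summable, so Lemma 6 gives a stopping time $\tau$. For $u\in[u_n,u_{n+1}]$, block $n$ contributes at least $\kappa_n$ to $d_\tau(u)$, and every other block contributes a nonnegative amount. Hence
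$$\liminf_{u\to\infty}d_\tau(u)\ge\kappa_H\quad\text{a.s.}\tag{11}$$
Together with (4) and Lemma 4(i), this gives the reverse of the inequality in (a). ∎

## 5. The Airy threshold

We return to a general admissible kernel. For $b>0$ and large $\lambda$, put
$$\gamma_b(\lambda)=\lambda^{-1}(1-b\lambda^{-2/3}),\qquad\text{so that}\qquad1/\gamma_b(\lambda)=\lambda+b\lambda^{1/3}+o(1).$$
The function $\gamma_b$ is decreasing for large $\lambda$. We show that $\gamma_{b_*}(\lambda)$ is the critical rate of mean reversion in (5) for holding the prediction at level $\lambda$.

### 5.1. Strong mean reversion

**Lemma 8.** *Let $0<b<b_*$. There are positive constants $c,C,M,\lambda_0$, depending only on $b$, with the following property. If $\lambda\ge\lambda_0$ and $\varepsilon\ge\gamma_b(\lambda)$ on $[0,N]$, then for every $K>0$,*
$$\mathbb P\Big(\int_0^N(\lambda-Q)_+\,du\le KN\Big)\le C\exp\big(-N(1+c\lambda^{-2/3}-MK/\lambda)\big).$$

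*Proof.* Choose $2b<\mu<\mu'<\alpha$. We first find a smooth, compactly supported function $\psi$ with
$$\psi'(z)+\psi(z)^2\le z-\mu\qquad(z\ge0).\tag{12}$$
The function $\psi_0(z)=\operatorname{Ai}'(z-\mu')/\operatorname{Ai}(z-\mu')$ is smooth on a neighbourhood of $[0,\infty)$. It satisfies $\psi_0'+\psi_0^2=z-\mu'$ and is $O(\sqrt z)$ at infinity. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R>\mu'$, the function $\psi(z)=\chi(z/R)\psi_0(z)$ satisfies
$$\psi'+\psi^2\le z-\mu'+O(R^{-1/2})\qquad(z\ge0).$$
Take $R$ large and extend $\psi$ smoothly to $z<0$ with compact support.

Now put
$$\eta=\lambda^{-1/3},\qquad z=2\eta(q-\lambda),\qquad F(q)=2q+\int_0^z\psi.$$
Then $F'=2(1+\eta\psi)$ and $F''=4\eta^2\psi'$. For large $\lambda$, both $F'$ and $F'^2+F''$ are positive. The generator of (5) is $\mathcal L=\frac14(1-2\varepsilon)^2\partial_q^2-\varepsilon q\,\partial_q$, and
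$$\gamma_b(\lambda)\,q=(1-b\eta^2)(1+\eta^2z/2).$$
For $q\ge\lambda/2$ we obtain
$$\begin{aligned}e^{-F}\mathcal Le^F&\le(1+\eta\psi)^2+\eta^2\psi'-2(1-b\eta^2)(1+\eta^2z/2)(1+\eta\psi)\\&=-1+\eta^2\big[\psi'+\psi^2-z+2b+O(\eta(1+|z|))\big].\end{aligned}$$

Let $c=(\mu-2b)/4$. For $z\ge0$ and large $\lambda$, the bracket is at most $-2c$. This follows from (12) on bounded sets, while for large $z$ the term $-z$ dominates. For $z<0$ the bracket is at most $-2c+C|z|$, because $\psi'+\psi^2-z$ is Lipschitz. Also $\eta^2|z|=2|q-\lambda|/\lambda$. So, with $V(q)=M(\lambda-q)_+/\lambda$ and $M$ large,
$$\mathcal Le^F\le(-1-2c\eta^2+V)\,e^F\qquad(q\ge\lambda/2).$$

We claim that $f=1+e^F$ satisfies
$$\mathcal Lf\le(-1-c\eta^2+V)f\quad\text{on }\mathbb R.$$
For $q\ge\lambda/2$ this follows from the previous inequality, since $c\eta^2e^F\ge1+c\eta^2$ for large $\lambda$. For $q<\lambda/2$ we have $\mathcal Lf\le Cf$: the drift term is nonpositive for $q\ge0$, and $|q|e^F$ is bounded for $q<0$. Since $V\ge M/2$ on this range, it suffices to enlarge $M$.

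By Itô's formula,
$$f(Q(u))\exp\Big((1+c\eta^2)u-\int_0^uV(Q)\Big)$$
is a positive supermartingale on $[0,N]$. Since $f\ge1$ and $f(0)\le C$, Markov's inequality finishes the proof. ∎

**Proposition 9.** *Let $0<b<b_*$ and $K>0$. There is $\bar\lambda=\bar\lambda(a,C_0,b,K)$ with the following property. Suppose that, for all large $N$, we have $\bar\lambda\le\lambda_N\le\log N$ and $\varepsilon\ge\gamma_b(\lambda_N)$ on $[0,N]$. Then almost surely, for every $t$,*
$$\int_0^N(\lambda_N-d_t)_+\,du>KN\quad\text{for all large }N.$$

*Proof.* Since $\sqrt a\le\rho\le1$,
$$(\lambda_N-Q_t)_+\le a^{-1/2}\big((\lambda_N-d_t)_++|d_t-\rho Q_t|\big).$$
Suppose the conclusion fails at $t$ for a large $N$. Lemma 3 and (6) then give $\int_0^N(\lambda_N-Q_t)_+\le K'N$, with $K'=K'(a,C_0,K)$.

Let $A_N$ be the set of paths satisfying this last inequality. Integration by parts shows that changing the path by $N^{-2}$ changes $Q$ by $O(1/N)$ on $[0,N]$. If $\bar\lambda$ is large enough, Lemma 8 with $K'+1$ gives
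$$\mathbb P(B\in A_N^+)\le C\exp\big(-N-\tfrac c2N\lambda_N^{-2/3}\big).$$
Lemma 5 now applies. ∎

### 5.2. Weak mean reversion

**Lemma 10.** *Let $b>b_*$, let $\lambda$ be large enough in terms of $b$, and let $\frac12\lambda^{7/6}\le S\le2\lambda^{7/6}$. Let $\beta$ be a Brownian motion, and let*
$$dU=-\gamma_b(\lambda)U\,ds+d\beta/\sqrt2,\qquad U_0=\lambda+1.$$
*With probability at least $e^{1-S}$,*
$$\min_{[0,S]}U\ge\lambda-1,\qquad U_S\ge\lambda+2,\qquad\max_{\substack{s,s'\in[0,S]\\|s-s'|\le1}}|\beta_s-\beta_{s'}|\le\lambda^{3/10}.\tag{13}$$

*Proof.* Let $\alpha_R$ be the lowest Dirichlet eigenvalue of $-\partial_z^2+z$ on $[0,R]$. On the half-line the ground state is $\operatorname{Ai}(z-\alpha)$, so the variational principle gives $\alpha_R\downarrow\alpha$. Fix $R$ with $\alpha_R<2b$. Let $\phi$ be the corresponding positive eigenfunction, with $\max\phi=1$. Note that $\phi'(0)>0$.

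Write
$$\gamma=\gamma_b(\lambda),\qquad\eta=\lambda^{-1/3},\qquad S_1=S-1,\qquad z_s=2\eta(U_s-\lambda).$$
Then $\eta^2S_1\asymp\lambda^{1/2}$. Let $\tilde{\mathbb P}$ be the law under which $U$ has the same starting point and diffusion coefficient but no drift. On $[0,S_1]$, Girsanov's formula gives
$$\frac{d\mathbb P}{d\tilde{\mathbb P}}=\exp\Big(-\gamma\big(U_{S_1}^2-U_0^2-\tfrac12S_1\big)-\gamma^2\int_0^{S_1}U^2\,ds\Big).$$
On the event $D=\{0<z_s<R\text{ for all }s\le S_1\}$ we have $\gamma^2U^2=1+\eta^2(z-2b)+O(\eta^4)$. So on $D$ the density is at least
$$\exp\Big(-S_1+2b\eta^2S_1-C\lambda^{1/3}-\eta^2\int_0^{S_1}z\,ds\Big).$$

Under $\tilde{\mathbb P}$ the generator of $z$ is $\eta^2\partial_z^2$. Hence $\phi(z_s)\exp(\eta^2\int_0^s(\alpha_R-z))$, stopped on leaving $(0,R)$, is a martingale. This gives
$$\tilde{\mathbb E}\Big[e^{-\eta^2\int_0^{S_1}z};D\Big]\ge\phi(2\eta)\,e^{-\alpha_R\eta^2S_1}\ge c\eta\,e^{-\alpha_R\eta^2S_1}.$$

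Remove from $D$ the paths on which $U$ oscillates by more than $\lambda^{3/10}/2$ on some interval of length one, and call the remaining event $D'$. The removed paths have $\tilde{\mathbb P}$-probability at most $CSe^{-c\lambda^{3/5}}$. This is negligible compared with the last bound, because $3/5>1/2$. Therefore
$$\mathbb P(D')\ge\exp\big(-S_1+(2b-\alpha_R)\eta^2S_1-C\lambda^{1/3}\big)\ge\exp(-S+c\lambda^{1/2}).$$
On $D'$, the oscillation of $\beta$ on unit intervals is at most $\sqrt2\,(\lambda^{3/10}/2+2)$.

Finally, require that $|\beta_{S_1+s}-\beta_{S_1}-10s|\le1$ for $0\le s\le1$. This event is independent of $D'$ and has a fixed positive probability. On both events the drift of $U$ stays above $-2$, so
$$U_{S_1+s}\ge\lambda-2s+(10s-1)/\sqrt2\qquad(0\le s\le1).$$
All of (13) follows for large $\lambda$. ∎

**Proposition 11.** *Let $b>b_*$. There are $\bar\lambda=\bar\lambda(b)$ and $C=C(a,C_0)$ with the following property. Let $\lambda(u)$ be a $C^1$ function such that, for all large $u$,*
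$$\lambda(u)\ge\bar\lambda,\qquad0\le\lambda'(u)\le1/u,\qquad\varepsilon(u)\le\gamma_b(\lambda(u)).$$
*Then there is a stopping time $\tau$ such that, almost surely, $d_\tau(u)\ge\lambda(u)-C\lambda(u)^{3/10}$ for all large $u$.*

*Proof.* Fix $b'\in(b_*,b)$. Let $u_0=0$ and let $u_1$ be a large integer. For $n\ge1$ put
$$\lambda_n=\lambda(u_n),\qquad T_n=\lceil\lambda_n^{7/6}\rceil,\qquad u_{n+1}=u_n+T_n.$$
Since $\lambda(u)=O(\log u)$, we have $u_n=O(n^2)$ and $T_n=o(n)$. If $u_1$ is large enough, we also have $\lambda_{n+1}\le\lambda_n+1$.

On the block $[u_n,u_{n+1}]$, with $n\ge1$, define a clock and a Brownian motion by
$$s(u)=\int_{u_n}^u(1-2\varepsilon)^2\,dw,\qquad\beta_{s(u)}=\int_{u_n}^u(1-2\varepsilon)\,dB.$$
In this clock (5) reads $dQ=-\tilde\varepsilon Q\,ds+d\beta/\sqrt2$, where $\tilde\varepsilon=\varepsilon/(1-2\varepsilon)^2$. On the block, $\varepsilon\le\gamma_b(\lambda_n)\le1/\lambda_n$. So for large $\bar\lambda$,
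$$\tilde\varepsilon\le\gamma_{b'}(\lambda_n),\qquad S_n:=s(u_{n+1})\in[T_n/2,T_n].$$

Let $E_n$ be the event (13) with parameters $b',\lambda_n,S_n$. It is a closed condition on the increments of $B$ in the block, and its probability is at least $e^{1-T_n}$. Let $E_0=\{Q(u_1)\ge\lambda_1+1\}$, which is closed and has positive probability. Then $e^{-u_n}/P_n=O(e^{T_n-n})$ is summable. Let $\tau$ be given by Lemma 6.

Suppose that $Q_\tau(u_n)\ge\lambda_n+1$, as is the case for $n=1$. Let $U$ be the process of Lemma 10 on block $n$. Then
$$\frac d{ds}(Q_\tau-U)=-\tilde\varepsilon\,(Q_\tau-U)+(\gamma_{b'}(\lambda_n)-\tilde\varepsilon)\,U.$$
The last term is nonnegative, so $Q_\tau\ge U$ on the block. In particular $Q_\tau(u_{n+1})\ge\lambda_n+2\ge\lambda_{n+1}+1$. By induction,
$$Q_\tau(u)\ge\lambda(u)-2\qquad(u\ge u_1).$$

It remains to pass from $Q_\tau$ to $d_\tau$. On $[u,\infty)$ we have $\varepsilon\le1/\lambda(u)$. Hence $\sigma(v)^2\le vg(v)^2/(2-2/\lambda(u))$, and so $\rho(u)\ge1-1/\lambda(u)$.

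Integrating $dB=(1-2\varepsilon)^{-1}d\beta_{s(u)}$ by parts and using (13) gives $\omega_j^\tau\le C\lambda(j)^{3/10}$ for $j\ge u_1$. Since $\lambda(j)\le\lambda(u)+|j-u|$, Lemma 3 yields
$$|d_\tau(u)-\rho(u)Q_\tau(u)|\le C\lambda(u)^{3/10}+o(1).$$
The three bounds together prove the proposition. ∎

## 6. Proofs of Theorem 2 and Theorem 1(d)

**Theorem 2(a).** Choose $b\in(0,b_*)$ with $\limsup\Lambda<b$. After rescaling time, we may assume that $\varepsilon>0$ on $[0,\infty)$. For large $N$,
$$\sup_{[0,N]}1/\varepsilon\le\ell_N+b\ell_N^{1/3}\le1/\gamma_b(\ell_N).$$
So Proposition 9 applies with $\lambda_N=\ell_N$, for every $K$.

Suppose that $\liminf_{v\downarrow0}(X_{\tau+v}-X_\tau)/\sigma(v)>-\infty$ with positive probability. By (4), there is a deterministic $K>0$ such that, with positive probability, $-y_\tau\le d_\tau+K$ eventually. Apply Lemma 4(ii) with $\delta=1$. With positive probability, for all large $N$,
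$$\int_0^N(\ell_N-d_\tau)_+\,du\le(K+1)N+\frac N{\log N}\big(\ell_N+O(1)\big)\le(K+2)N.$$
This contradicts Proposition 9. Replacing $W$ by $-W$ gives the statement about the upper limit. ∎

**Theorem 2(b).** Choose $b>b_*$ and $\delta>0$ with $b+\delta<\liminf\Lambda$. Put $\lambda(u)=\ell_u+\delta\ell_u^{1/3}$. For large $u$ we have $0\le\lambda'(u)\le1/u$ and
$$1/\gamma_b(\lambda(u))=\ell_u+(b+\delta)\ell_u^{1/3}+o(1)\le1/\varepsilon(u).$$
Since $3/10<1/3$, Proposition 11 gives a stopping time with
$$d_\tau(u)\ge\ell_u+(\delta-o(1))\,\ell_u^{1/3}.$$
By Lemma 4(i), $y_\tau(u)\ge-\ell_u-1$ for all large $u$. Now (4) gives $(X_{\tau+v}-X_\tau)/\sigma(v)\to+\infty$. ∎

**Theorem 1(d).** For $H\in(1/2,1)$, the fBm kernel satisfies (2) with $a=1/2$ and $C_0=1$, and $\varepsilon\equiv1-H$. The constants in Propositions 9 and 11 are therefore independent of $H$. For fixed $b>0$ and $H$ close to $1$, let $\lambda_b$ be the large solution of $\gamma_b(\lambda_b)=1-H$. Then
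$$\lambda_b=(1-H)^{-1}-(b+o(1))(1-H)^{-1/3}.$$

Let $b<b_*$. If $\kappa_H\ge\lambda_b$, the stopping time in (11) satisfies $\int_0^N(\lambda_b-d_\tau)_+=o(N)$. For $H$ close to $1$, this contradicts Proposition 9 with $K=1$ and $\lambda_N\equiv\lambda_b$. Hence $\kappa_H<\lambda_b$.

Let $b>b_*$. For $H$ close to $1$, Proposition 11 with $\lambda(u)\equiv\lambda_b$ and Proposition 7 give $\kappa_H\ge\lambda_b-C\lambda_b^{3/10}$.

Letting $b$ tend to $b_*$ from each side proves the expansion. ∎
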